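\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\title{Sharp additive constants for sums of two dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $q\ge2$ and $d\ge1$ be integers. We show that every sufficiently
large finite set $A\subseteq\Z^d$ of dimension $d$ satisfies
\[
 |A\pm q\cdot A|\ge(q+2d-1)|A|-(d-1)(q+d)-\lceil q(q+2)/4\rceil,
\]
and that this bound is attained. This proves a conjecture of Cilleruelo,
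Silva and Vinuesa and a conjecture of Balog and Shakan. We also find the
optimal additive constant for $p\cdot A\pm q\cdot A$, in every dimension,
for all but finitely many coprime pairs $p,q$.
\end{abstract}
\maketitle

\section{Introduction}

Given subsets $A,B$ of $\Q^d$ and an integer $\lambda$, put
\[
 A\pm B=\{a\pm b:a\in A,\ b\in B\},\qquad
 \lambda\cdot A=\{\lambda a:a\in A\}.
\]
The \emph{dimension} of a set is the dimension of its affine hull.
We use the notation $\N=\{0,1,2,\ldots\}$ and $x_+=\max\{x,0\}$.

Let $p<q$ be coprime positive integers. Bukh \cite{Bukh} showed that
$|p\cdot B\pm q\cdot B|\ge(p+q)|B|-o(|B|)$ for finite sets
$B\subseteq\Z$. Balog and Shakan \cite{BS}, for the plus sign, and Shakan
\cite[Theorem 1.1]{Shakan}, for both signs, found a constant
$K=K(p,q)\ge0$ such that
\begin{equation}\label{eq:old}
 |p\cdot B\pm q\cdot B|\ge(p+q)|B|-K
\end{equation}
for every finite $B\subseteq\Z$. Their constants grow faster than
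exponentially in $q$. For $p=1$ and large sets, the optimal constant was
predicted by Cilleruelo, Silva and Vinuesa.

\begin{conjecture}\cite{CSV}\label{conj:CSV}
Let $q\ge2$. Every sufficiently large finite set $A\subseteq\Z$ satisfies
\[
 |A+q\cdot A|\ge(q+1)|A|-\lceil q(q+2)/4\rceil.
\]
\end{conjecture}

The cases $q=2$ and $q=3$ are in \cite{Nathanson} and \cite{CSV}.
Cilleruelo, Hamidoune and Serra \cite{CHS} proved the conjecture for
prime $q$. Du, Cao and Sun \cite{DCS} treated prime powers and
products of two primes. For $p=2$ and an odd prime $q$, Hamidoune and
Ru\'e \cite{HR} obtained the constant $q^2+q-2$ for large sets; see also
Ljuji\'c \cite{Ljujic}.

In higher dimensions, Conlon and Lim \cite{CL,Algebraic} and Yan
\cite{Yan,Yan2} studied sums of irreducible families of linear
transformations. Dilations preserve every subspace, so for $d\ge2$ those
results do not apply to them. Here Balog and Shakan made the following
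conjecture.

\begin{conjecture}\cite{BS2}\label{conj:BS}
Let $q\ge2$. Every finite set $A\subseteq\Z^d$ of dimension $d$ satisfies
\[
 |A\pm q\cdot A|\ge(q+2d-1)|A|-O_{q,d}(1).
\]
\end{conjecture}

They verified it for $d\le3$ and for $q=2$. Mudgal \cite{Mudgal} proved
that
\[
 |p\cdot A+q\cdot A|\ge(p+q+2d-2)|A|-O(|A|^{1-\delta})
\]
for such sets, with some $\delta>0$. Our first theorem implies both
conjectures and identifies the optimal constant for large sets in the
second.

\begin{theorem}\label{thm:one}
Let $q\ge2$ and $d\ge1$. If $A\subseteq\Z^d$ is a finite set of dimension
$d$ and $|A|$ is sufficiently large in terms of $q$ and $d$, then
\[
 |A\pm q\cdot A|\ge(q+2d-1)|A|-(d-1)(q+d)-\lceil q(q+2)/4\rceil.
\]
For each sign, equality holds for arbitrarily large sets.
\end{theorem}

For general coefficients, let
\begin{equation}\label{eq:C}
 C(p,q)=\max_{1\le r\le p,\ 1\le s\le q}
 rs\bigl(pq-q(r-1)-p(s-1)\bigr),
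\end{equation}
where $r,s$ are integers. Thus $C(1,q)=\lceil q(q+2)/4\rceil$,
$C(2,q)=(q+1)^2/2$, and $C(p,q)\sim p^2q^2/27$ as $p\to\infty$.
Theorem~\ref{thm:one} is the case $p=1$ of the next result.

\begin{theorem}\label{thm:main}
Let $p<q$ be coprime positive integers with $p\le2$ or $q\ge50$. If
$A\subseteq\Z^d$ is a finite set of dimension $d\ge1$ and $|A|$ is
sufficiently large in terms of $p,q,d$, then
\begin{equation}\label{eq:main}
 |p\cdot A\pm q\cdot A|\ge(p+q+2d-2)|A|-(d-1)(p+q+d-1)-C(p,q).
\end{equation}
For each sign, equality holds for arbitrarily large sets. In the case of
equality, all but $d-1$ points of $A$ lie on a line.
\end{theorem}

We do not determine the optimal constant for the finitely many remaining
pairs. For them the proof gives \eqref{eq:main} with $C(p,q)$ replaced by
$\max\{C(p,q),p(p+q-1)^2/4\}$. For $d\ge2$ the proof uses compactness and
gives no explicit threshold for $|A|$.

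We start from the self-improvement argument of Yan
\cite[Lemmas 3.1 and 3.2]{Yan}. One splits $A$ into an array of residue
classes and applies a weaker bound, valid for all sets, to every entry
but one. This forces the entries to be large and to meet all finer
residue classes, after which a sharper sumset inequality can be used on
the rows and columns. The array and these distribution properties go back
to \cite{CHS,BS,CL}. In Section~\ref{sec:one} we run this argument with
\eqref{eq:old} as the weaker bound, and find that $A$ is a periodic subset
of an interval, apart from boundedly many holes. The additive constant
then comes from the two ends of the interval. We compute their
contribution in Section~\ref{sec:boundary} by a sumset inequality on the
circle. Section~\ref{sec:high} reduces higher dimensions to $d=1$.

\section{Boundary estimates}\label{sec:boundary}

From now on $p<q$ are arbitrary coprime positive integers, $H=p+q$ and
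$C=C(p,q)$. Let $\Gamma=p\cdot\N+q\cdot\N$. By Sylvester's formula,
$\Gamma$ omits exactly $\gamma_0=(p-1)(q-1)/2$ elements of $\N$.

Call a pair $S,T\subseteq\N$ \emph{admissible} if $0\in S\cap T$, the
elements of $S$ are distinct modulo $p$, and those of $T$ are distinct
modulo $q$. For such a pair, let $r=|S|$ and $s=|T|$, let $\bar a$ and
$\bar b$ be the arithmetic means of $S$ and $T$, and put
\[
 \gamma=|\N\setminus(S+T+\Gamma)|,\qquad
 D=2\gamma+H-1-2\bar a-2\bar b.
\]
Since $\gamma\le\gamma_0$, only finitely many pairs have $D>0$. Let $C^*$
be the maximum of $rsD$ over all admissible pairs. We first estimate
$C^*$.

\begin{lemma}\label{lem:extreme}
If $r=1$ or $r=p$, then $rsD\le ps(q-s+1)$.
\end{lemma}

\begin{proof}
If $r=p$, then $S+p\cdot\N$ omits
$\sum_{a\in S}\lfloor a/p\rfloor=\bar a-(p-1)/2$ elements of $\N$. Hence
$D\le q-2\bar b\le q-s+1$.

Let $r=1$ and $M=T+\Gamma$. For $b\in T$ we have
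$|M\setminus(b+\Gamma)|=b+\gamma_0-\gamma$. Fix a class modulo $p$. The
least element of $b+\Gamma$ in this class is congruent to $b$ modulo $q$.
So, as $b$ runs through $T$, we obtain $s$ distinct elements of $M$. If
$b$ gives the $j$th smallest of them, then the $j-1$ smaller ones lie
outside $b+\Gamma$. Summing over the $p$ classes and averaging over $b$,
we get $\bar b+\gamma_0-\gamma\ge p(s-1)/2$. Since $2\gamma_0+H-1=pq$,
this says that $D\le p(q-s+1)$.
\end{proof}

For the other values of $r$, we use the standard picture of the sets
$V+\Gamma$ as staircases on a cylinder. Let $\T=\R/pq\Z$, with Lebesgue
measure $\mu$. Raikov's inequality \cite{Raikov} states that
\begin{equation}\label{eq:Raikov}
 \mu(U+U')\ge\min\{pq,\mu(U)+\mu(U')\}
\end{equation}
for all nonempty compact sets $U,U'\subseteq\T$.

\begin{lemma}\label{lem:circle}
For every admissible pair and every $0<\theta\le1$,
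\[
 D\le\theta q+p+(pq-\theta qr-ps)_+.
\]
\end{lemma}

\begin{proof}
For $z\in\Z$, let $\phi(z)\in\Z/pq\Z\subseteq\T$ be congruent to $z$
modulo $p$ and to $0$ modulo $q$. For a finite set $V\subseteq\N$ and
$t\ge0$, let
\[
 V_t=\bigcup_{z\in V,\ z\le t}\bigl(\phi(z)+[0,t-z]\bigr)\subseteq\T.
\]
These sets increase with $t$. Since $\phi$ is additive,
\begin{equation}\label{eq:slices}
 S_t+T_{t'}+[0,h]\subseteq(S+T)_{t+t'+h}\qquad(t,t',h\ge0).
\end{equation}

The map $(u,v)\mapsto(qv,pu+qv)$ identifies $\R^2/\Z(q,-p)$ with
$\T\times\R$. It sends an integer point $(u,v)$ to $(\phi(z),z)$, where
$z=pu+qv$. The unit squares $(u,v)+[0,1]^2$ therefore give a tiling of
$\T\times\R$ by parallelograms $\Pi_z$ of area $pq$, one for each
$z\in\Z$. The positive quadrant is sent to the image of
$\{(\xi,t):0\le\xi\le t\}$. Thus
\[
 \{(\xi,t):t\ge0,\ \xi\in(S+T)_t\}=\bigcup_{z\in S+T+\Gamma}\Pi_z.
\]
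Up to a null set, the complement of this region in $\T\times[0,\infty)$
consists of $\gamma$ whole tiles and the parts above height $0$ of the
tiles with $z<0$. These parts have total area
\[
 pq\int_0^1\!\!\int_0^1\lfloor pu+qv\rfloor\,du\,dv=pq\,\frac{H-1}2.
\]
For $0<y<1$, let $\tau(y)=\inf\{t\ge0:\mu((S+T)_t)\ge pqy\}$. We conclude
that
\begin{equation}\label{eq:tau}
 \int_0^1\tau(y)\,dy
 =\frac1{pq}\int_0^\infty\bigl(pq-\mu((S+T)_t)\bigr)\,dt
 =\gamma+\frac{H-1}2.
\end{equation}

The initial points $\phi(a)$ of the arcs forming $S_t$ are distinct
multiples of $q$. The terminal points of the arcs forming $T_t$ are
$t+\phi(b)-b$, where the $\phi(b)-b$ are distinct multiples of $p$ in
$\T$. Hence
\[
 \mu(S_t)\ge\sum_{a\in S}\min\{\theta q,(t-a)_+\},\qquad
 \mu(T_t)\ge\sum_{b\in T}\min\{p,(t-b)_+\}.
\]
After division by $\theta qr$ and $ps$, respectively, the two sums are
continuous distribution functions, with means $\bar a+\theta q/2$ and
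$\bar b+p/2$. Let $t_1(y)$ and $t_2(y)$ be their quantile functions. Then
$\mu(S_{t_1(y)})\ge\theta qry$ and $\mu(T_{t_2(y)})\ge psy$. By
\eqref{eq:Raikov} and \eqref{eq:slices},
\[
 \tau(y)\le t_1(y)+t_2(y)+y(pq-\theta qr-ps)_+.
\]
Integrating over $y$ and using \eqref{eq:tau} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:constant}
We have $C\le C^*\le\max\{C,p(H-1)^2/4\}$. If $p\le2$ or $q\ge50$, then
$C^*=C$.
\end{lemma}

\begin{proof}
The pair $S=\{0,q,\ldots,(r-1)q\}$, $T=\{0,p,\ldots,(s-1)p\}$ has
$\gamma=\gamma_0$ and $D=pq-q(r-1)-p(s-1)$. Thus $C^*\ge C$.

Now take any admissible pair. If $r\in\{1,p\}$, then $rsD\le C$ by
Lemma~\ref{lem:extreme}. This settles the case $p\le2$. If $qr+ps\le pq$,
then $rsD\le C$ by Lemma~\ref{lem:circle} with $\theta=1$. So assume that
\[
 2\le r\le p-1,\qquad qr+ps>pq.
\]
Take $\theta=p(q-s)/(qr)$ in Lemma~\ref{lem:circle}, or let $\theta\to0$
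if $s=q$. We obtain
\begin{equation}\label{eq:dense}
 rsD\le ps(q+r-s)\le p(H-1)^2/4.
\end{equation}
It remains to show that $rsD\le C$ when $q\ge50$.

Suppose that $p\ge4$, and let $\rho$ be the integer nearest to $(p+1)/3$.
Use $\rho$ as the first variable in \eqref{eq:C}, and an integer nearest
to $((p+1-\rho)q+p)/(2p)$ as the second. This gives
\[
 C\ge\frac{\rho}{4p}\Bigl(\bigl((p+1-\rho)q+p\bigr)^2-p^2\Bigr)
 \ge\frac{cpq^2}4,\qquad c=\frac{\rho(p+1-\rho)^2}{p^2}.
\]
By \eqref{eq:dense}, it suffices to check that $c\ge(1+(p-1)/q)^2$. For
$p=4$ we have $c=9/8>1.06^2$. In general, $|\rho-(p+1)/3|\le1/3$ gives
\[
 cp^2\ge\frac{4(p+1)^3-3(p+1)-1}{27}\ge\frac{4p^2(p+3)}{27}.
\]
For $p\ge24$ it follows that $c\ge4$, which is enough since $p<q$. For
$5\le p\le24$, note that the concave function
$4(p+3)/27-(1+(p-1)/50)^2$ is positive at $p=5$ and at $p=24$.

Finally, suppose that $p=3$. Then $S=\{0,a\}$ and $3s>q$. Let $y$ be the
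least element of $T\cup\{q\}$ not divisible by $3$. The elements
$0,a,y,a+y$ of $S+T+\Gamma$ represent all classes modulo $3$. The least
representatives of the two nonzero classes have sum at most
$a+y+\min\{a,y\}\le3(a+y)/2$. Hence $\gamma\le(a+y)/2-1$, and so
\[
 D\le q+y-2\bar b.
\]
Put $k=\lceil y/3\rceil$. Then $y\le3k-1$ and
$1\le k\le\min\{s,(q+2)/3\}$. Write $T=\{b_0<\cdots<b_{s-1}\}$. The
elements of $T$ below $y$ are multiples of $3$, so
$b_j\ge j+2\min\{j,k-1\}$. Summing over $j$, we find that
\[
 sD\le s(q+4-k-s)+2k(k-1)\le\frac{(q+4-k)^2}4+2k(k-1).
\]
The last expression is convex in $k$. Therefore, for $q\ge50$,
\[
 2sD\le\max\Bigl\{\frac{(q+3)^2}2,\frac{2(q^2+4q+7)}3\Bigr\}
 \le\frac{3q(q+2)}4\le C,
\]
where the last step uses the terms of \eqref{eq:C} with $r=1$.
\end{proof}

The next lemma relates $C^*$ to finite sumsets.

\begin{lemma}\label{lem:ends}
Let $h\in\N$, and let $I,J$ be intervals of integers which are
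sufficiently long in terms of $p,q,h$. Let $X$ be the intersection of $I$
with $r\ge1$ classes modulo $p$, with at most $h$ elements deleted. Let
$Y$ be the intersection of $J$ with $s\ge1$ classes modulo $q$, with at
most $h$ elements deleted. Then
\[
 |X+Y|\ge\frac pr|X|+\frac qs|Y|-\frac{C^*}{rs}.
\]
\end{lemma}

\begin{proof}
We first consider sets with one end. If $V\subseteq\Z$ is bounded below
and eventually periodic with density $\delta>0$, then
$t-\delta^{-1}|V\cap(-\infty,t]|$ is periodic for large real $t$. Let
$\omega(V)$ be its mean over a period.

Let $X',Y'$ be bounded below. Suppose that $X'$ lies in $r$ classes
modulo $p$ and contains all their large elements, and that the same holds
for $Y'$ and $s$ classes modulo $q$. We claim that
\begin{equation}\label{eq:one-end}
 \omega(X'+Y')\le\omega(X')+\omega(Y')+\frac{C^*}{2rs}.
\end{equation}
Replace each class of $X'$ by the progression $a+p\cdot\N$ in that class
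which has the same number of elements below every large $t$. Call the
resulting set $X''$, so that $\omega(X'')=\omega(X')$. The part of
$X''+Y'$ in a given class modulo $p$ is a single progression
$a+y+p\cdot\N$ with $y\in Y'$. The set $X'+Y'$ contains the translate by
$y$ of the corresponding class of $X'$. Hence
$\omega(X'+Y')\le\omega(X''+Y')$. Now treat $Y'$ in the same way modulo
$q$, and translate both sets. This reduces the claim to the case
$X'=S+p\cdot\N$, $Y'=T+q\cdot\N$ with $S,T$ admissible. Here
\[
 \omega(X')=\bar a-p/2,\qquad \omega(Y')=\bar b-q/2,\qquad
 \omega(X'+Y')=\gamma-1/2,
\]
and \eqref{eq:one-end} is the inequality $rsD\le C^*$.

Let $R=(2h+1)pq$. After translating $X$ and $Y$ separately, we may assume
that the integers in $[-R,R]$ lie in $I\cap J$ and that none of them has
been deleted. Let $X^-$ consist of $X\cap(-\infty,0]$ and all positive
integers in the $r$ classes. Let $X^+$ be obtained in the same way from
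$-X$, and define $Y^-,Y^+$ similarly. For nonintegral $t\in(0,pq)$,
\[
 |X|=|X^-\cap(-\infty,t]|+|X^+\cap(-\infty,-t]|.
\]
Averaging over $t$, and doing the same for $Y$, gives
\begin{equation}\label{eq:two-ends}
 \frac pr|X|=-\omega(X^-)-\omega(X^+),\qquad
 \frac qs|Y|=-\omega(Y^-)-\omega(Y^+).
\end{equation}

Put $z_0=\min I+\min J+R\le-R$. If $z_0\le z\le R$, then $I\cap(z-J)$ has
length at least $R$. By the Chinese remainder theorem, $z$ has at least
$2h+1$ representations before the deletions, so $z\in X+Y$. In the same
way, $X^-+Y^-$ contains every integer $z\ge z_0$. A sum below $z_0$ has
two negative summands. Thus $X+Y$ and $X^-+Y^-$ agree on $(-\infty,R]$.
By symmetry, so do $-(X+Y)$ and $X^++Y^+$. As above, we obtain
\[
 |X+Y|=-\omega(X^-+Y^-)-\omega(X^++Y^+).
\]
The lemma follows from \eqref{eq:one-end} and \eqref{eq:two-ends}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} in dimension one}\label{sec:one}

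Fix $\eps\in\{1,-1\}$ and write $f(A)=|p\cdot A+\eps q\cdot A|$. This
number is unchanged by injective affine maps of $A$. For a finite
nonempty set $A\subseteq\Z$, let $A_1,\ldots,A_r$ be its nonempty parts
modulo $p$, and let $A^1,\ldots,A^s$ be its nonempty parts modulo $q$. As
in \cite{Yan}, we call these the rows and columns of $A$. Put
\[
 A_{ij}=A_i\cap A^j,\qquad
 Z_{ij}=p\cdot A^j+\eps q\cdot A_i,\qquad
 Z'_{ij}=p\cdot A_{ij}+\eps q\cdot A_{ij}.
\]
Then $Z'_{ij}\subseteq Z_{ij}$, and the sets $Z_{ij}$ lie in distinct
classes modulo $pq$. So
\begin{equation}\label{eq:partition}
 f(A)=\sum_{i,j}|Z_{ij}|.
\end{equation}

In the next two lemmas, the implied constants and the meaning of
``large'' depend only on $p,q$ and a given number $E\ge0$. The first lemma
is a form of \cite[Lemma 3.1]{Yan}.

\begin{lemma}\label{lem:cells}
If $n=|A|$ is large and $f(A)\le Hn+E$, then, for all $i,j$,
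\[
 |A_{ij}|\gg n,\qquad f(A_{ij})\le H|A_{ij}|+O(1),\qquad
 |Z_{ij}\setminus Z'_{ij}|=O(1).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:old} to every $A_{kl}$ with $(k,l)\ne(i,j)$. By
\eqref{eq:partition},
\[
 \max\{|A_i|,|A^j|\}\le|Z_{ij}|\le H|A_{ij}|+E+pqK.
\]
Together with \eqref{eq:old} for $A_{ij}$, this gives the last two
assertions. Choose $k$ with $|A_k|\ge n/p$. The displayed inequality for
$(k,j)$ gives $|A^j|\ge|A_{kj}|\gg n$. The same inequality for $(i,j)$
then gives $|A_{ij}|\gg n$.
\end{proof}

We shall use the $3k-4$ theorem for distinct summands, due to Freiman,
Lev, Smeliansky and Stanchescu; see \cite{LS} and
\cite[Theorem 7.1]{Grynkiewicz}. It states that if $X,Y\subseteq\Z$ are
finite and nonempty and
\[
 |X+Y|=|X|+|Y|+h,\qquad h\le\min\{|X|,|Y|\}-4,
\]
then $X$ and $Y$ lie in arithmetic progressions with the same difference
and with at most $|X|+h+1$ and $|Y|+h+1$ terms, respectively.

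\begin{lemma}\label{lem:structure}
Suppose that $n=|A|$ is large, that $f(A)\le Hn+E$, and that $A-A$
generates $\Z$. Then $A$ contains all but $O(1)$ elements of
\[
 [\min A,\max A]\cap(A+p\Z)\cap(A+q\Z).
\]
\end{lemma}

\begin{proof}
By an \emph{almost progression} we mean an arithmetic progression with
$\gg n$ terms from which $O(1)$ terms have been deleted. Two consecutive
terms survive, so its difference is well defined.

Fix $i,j$ and $c\in A_{ij}$, and write $A_{ij}=c+pq\cdot B$. We first show
that $B$ meets every class modulo $q$. The elements of $A_{il}$ have the
form $c+py$, where $y$ lies in a fixed class $t_l$ modulo $q$, and
$t_j=0$. For $b\in B$ we have
\[
 p(c+pqb)+\eps q(c+py)=(p+\eps q)c+pq(pb+\eps y).
\]
If the class $pb+\eps t_l$ did not meet $p\cdot B$, these sums would give
$|A_{il}|\gg n$ elements of $Z_{ij}\setminus Z'_{ij}$, contrary to
Lemma~\ref{lem:cells}. Thus the image of $p\cdot B$ in $\Z/q\Z$ is
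invariant under translation by each $t_l$. The classes $pt_l$ are those
of $A-c$, so they generate $\Z/q\Z$. Hence $B$ meets every class modulo
$q$. In the same way, it meets every class modulo $p$.

So $B$ has $p$ rows $B_k$ and $q$ columns $B^l$, and
\[
 \sum_{k,l}(|B^l|+|B_k|)=H|B|\ge f(B)-O(1).
\]
Each term of \eqref{eq:partition} for $B$ is at least $|B^l|+|B_k|-1$. It
follows that
\[
 |p\cdot B^l+\eps q\cdot B_k|\le|B^l|+|B_k|+O(1)
\]
for all $k,l$. Lemma~\ref{lem:cells}, applied to $B$, gives
$|B_k\cap B^l|\gg n$. By the $3k-4$ theorem, all the sets $p\cdot B^l$
and $q\cdot B_k$ are almost progressions with one common difference.
This difference is a multiple of $pq$, say $pq\kappa$.

The rows of $B$ have difference $p\kappa$, the columns have difference
$q\kappa$, and each row meets each column. Hence $B$ lies in one class
modulo $\kappa$. Since $0\in B$, we may write $B=\kappa\cdot B'$ with
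$B'\subseteq\Z$. Moreover $\gcd(\kappa,pq)=1$, because $B$ meets all
classes modulo $p$ and modulo $q$. The rows and columns of $B'$ are thus
almost progressions with differences $p$ and $q$. The endpoints of the
intersection of a row and a column are within $O(1)$ of those of the row
and of those of the column. So all $p$ rows of $B'$ have the same
endpoints up to $O(1)$, and $B'$ is an almost progression with
difference $1$.

We have shown that each $A_{ij}$ is an almost progression with difference
$pq\kappa_{ij}$, where $\gcd(\kappa_{ij},pq)=1$. If some $x\in A^j$ were
not congruent to the elements of $A_{ij}$ modulo $\kappa_{ij}$, then
$px+\eps q\cdot A_{ij}$ would lie in $Z_{ij}\setminus Z'_{ij}$. This is
impossible, so $A^j$ lies in one class modulo $\kappa_{ij}$. The same
holds for $A_i$. Consequently $\kappa_{ij}$ divides every $\kappa_{kj}$
and every $\kappa_{il}$. All the $\kappa_{ij}$ are therefore equal, and
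$A$ lies in one class modulo their common value. Since $A-A$ generates
$\Z$, this value is $1$.

Finally, let $x=\min A^j$. The set $px+\eps q\cdot A_{ij}\subseteq Z_{ij}$
has at least
\[
 \min\bigl\{|A_{ij}|,(\min A_{ij}-x)/q^2\bigr\}-O(1)
\]
elements below $\min Z'_{ij}$. By Lemma~\ref{lem:cells},
$\min A_{ij}-\min A^j=O(1)$. The same argument applies to maxima and to
rows. Thus every $A_{ij}$ is an almost progression with difference $pq$
whose endpoints are within $O(1)$ of those of $A$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=1$]
We show that every sufficiently large finite $A\subseteq\Z$ satisfies
\begin{equation}\label{eq:rank-one}
 f(A)\ge H|A|-C^*.
\end{equation}
We may assume that $f(A)\le H|A|$ and that $A-A$ generates $\Z$. Write
$A^j=u_j+q\cdot X_j$ and $A_i=v_i+\eps p\cdot Y_i$ with
$X_j,Y_i\subseteq\Z$. Then $|Z_{ij}|=|X_j+Y_i|$. By
Lemma~\ref{lem:structure}, the sets $X_j,Y_i$ satisfy the hypotheses of
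Lemma~\ref{lem:ends} with $h=O(1)$. Hence \eqref{eq:partition} gives
\[
 f(A)\ge\sum_{i=1}^r\sum_{j=1}^s
 \Bigl(\frac pr|A^j|+\frac qs|A_i|-\frac{C^*}{rs}\Bigr)=H|A|-C^*.
\]
By Lemma~\ref{lem:constant}, this proves \eqref{eq:main} for $d=1$.

For equality, choose $r,s$ attaining the maximum in \eqref{eq:C}. For
$N\ge q$, let
\begin{equation}\label{eq:example}
 A=\{q^2u+pqw+p^2v:0\le u<r,\ 0\le w<N,\ 0\le v<s\},
\end{equation}
with integer parameters. Then $|A|=rsN$, and $-A$ is a translate of $A$,
so the sign is immaterial. The set $p\cdot A+q\cdot A$ consists of the
numbers
\[
 q^3u+p^3v+pq(px+qy),\qquad 0\le x<N+s-1,\quad 0\le y<N+r-1,
\]
with $u,v$ as before. Distinct pairs $(u,v)$ give distinct classes modulo
$pq$, and $px+qy$ takes $p(N+s-1)+q(N+r-1)-pq$ values. Therefore
$f(A)=H|A|-C$.
\end{proof}

\begin{remark}
For $p=1$ and every sufficiently large $n$, the minimum of $f(A)$ over
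sets of $n$ integers is exactly
\begin{equation}\label{eq:exact}
 \min_{1\le s\le q}
 \bigl\{n+s(n-1)+s(q-s)(\lceil n/s\rceil-1)\bigr\}.
\end{equation}
The $n$ least elements of $\{0,\ldots,s-1\}+q\cdot\N$ attain the term with
index $s$. Conversely, let $A$ be a minimizer for which $A-A$ generates
$\Z$. Then $f(A)=\sum_{j=1}^s|X_j+\eps\cdot A|$, and each $X_j$ meets
every class modulo $q$ by Lemma~\ref{lem:structure}. Suppose that the
largest columns have size $m$ and that there are $k$ of them. By
averaging, one of them, say $A^l$, has at least $k-1$ elements of $A$
outside its convex hull. Each of these gives a sum outside the convex
hull of $X_j+\eps\cdot A^l$. Splitting $X_j$ modulo $q$, we get
\[
 |X_j+\eps\cdot A|\ge|X_j|+q(m-1)+k-1.
\]
Either $m>\lceil n/s\rceil$, or $m=\lceil n/s\rceil$ and
$k\ge n-s(m-1)$. In both cases $f(A)$ is at least the term of
\eqref{eq:exact} with index $s$.
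\end{remark}

\section{Proof of Theorem~\ref{thm:main} in higher dimensions}
\label{sec:high}

Ruzsa \cite{Ruzsa} proved that
\begin{equation}\label{eq:Ruzsa}
 |X+Y|\ge|Y|+m|X|-\binom{m+1}2
\end{equation}
whenever $X,Y\subseteq\R^m$ are finite, $|X|\le|Y|$, and $X+Y$ has
dimension $m$. The next lemma is a weighted form of the argument used in
\cite{BS2} for $q=2$.

\begin{lemma}\label{lem:weights}
Let $B$ be a finite nonempty set of integer points, of dimension $b$.
Let $w_x$, $x\in B$, be positive weights with sum $W$, and let $0<P\le Q$.
Then
\[
 \sum_{z\in p\cdot B+\eps q\cdot B}\
 \max_{\substack{x,y\in B\\ px+\eps qy=z}}(Pw_x+Qw_y)\ge(b+1)(P+Q)W.
\]
\end{lemma}

\begin{proof}
We may assume that $0\in B$ and that $B$ generates $\Z^b$. Then $B$ has at
least $b+1$ nonempty parts $B'$ modulo $q$, and the sets
$p\cdot B'+\eps q\cdot B$ are pairwise disjoint. Fix a part $B'$, of
weight $W'$. For large $N$, apply \eqref{eq:Ruzsa} in $\Z^{b+1}$ to
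\begin{align*}
 X&=\{(px,t):x\in B',\ 1\le t\le NPw_x\},\\
 Y&=\{(\eps qy,t):y\in B,\ 1\le t\le NQw_y\}.
\end{align*}
Divide by $N$ and let $N\to\infty$. The points of
$p\cdot B'+\eps q\cdot B$ are seen to contribute at least $QW+(b+1)PW'$
to the sum in the lemma. Now add over the parts.
\end{proof}

We next show that a set with few sums is concentrated on a line.
Freiman's theorem was first applied to Conjecture~\ref{conj:BS} by Mudgal
\cite{Mudgal}. The passage to level sets of a local density follows
Krachun and Petrov \cite{KP}. A second parameter, which records the
distribution modulo powers of $p$, plays the part of the lattice densities
of Conlon and Lim \cite{Algebraic}.

\begin{lemma}\label{lem:line}
Let $\eta>0$. Suppose that $A\subseteq\Z^d$ has dimension $d$, that
$n=|A|$ is sufficiently large in terms of $p,q,d,\eta$, and that
$f(A)\le(H+2d-2)n$. Then some line contains at least $(1-\eta)n$ points
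of $A$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. We
omit the index and pass to subsequences freely. Pl\"unnecke's inequality
\cite[Chapter 6]{TV} gives $|A+A|\le(H+2d-2)^2n$. By Freiman's theorem, in
the form \cite[Theorem 1.2]{Bilu}, $A$ lies in the image of a box
\[
 \Z^m\cap\prod_{i=1}^m[0,L_i),\qquad m=O(1),\quad L_1\cdots L_m=O(n),
\]
under an affine map which is a Freiman isomorphism of order $H$ on the
box. Replace $A$ by its preimage in the box. This preserves $n$ and
$f(A)$, the dimension is now at least $d$, and it remains true that no
line contains $(1-\eta)n$ points.

We may assume that $m$ is fixed, that $L_1,\ldots,L_k\to\infty$ for some
$k\ge1$, and that the other $L_i$ are fixed. We may also assume that the
projection $F$ of $A$ to the last $m-k$ coordinates is fixed. Its
dimension $e$ satisfies $e\ge d-k$. Let $A_x\subseteq\Z^k$ be the fibre
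of $A$ over $x\in F$, and let $Z_z$ be the fibre of
$p\cdot A+\eps q\cdot A$ over $z$. Put
\[
 L=L_1\cdots L_k\asymp n,\qquad P=p^k,\qquad Q=q^k.
\]

Let $\Z_p=\varprojlim\Z/p^j\Z$, where $p$ need not be prime; this group
is trivial if $p=1$. Give $G=\R^k\times\Z_p^k$ the product of Lebesgue
measure and the Haar probability measure $\nu$ on $\Z_p^k$.
Multiplication by $p$ is injective on $G$ and preserves the measure of
every measurable set. Multiplication by $q$ is bijective and multiplies
measures by $Q$. Define
\[
 \iota:\Z^k\longrightarrow G,\qquad
 \iota(a)=\bigl((a_1/L_1,\ldots,a_k/L_k),a\bigr).
\]
The counting measure on $\iota(\Z^k)$, divided by $L$, converges vaguely
to the measure on $G$. The sets $\iota(A_x)$ and $\iota(Z_z)$ stay in a
fixed compact set. So we may assume that their counting measures, divided
by $L$, converge weakly to measures with Borel densities
$\alpha_x,\beta_z:G\to[0,1]$. We may also assume that, for each $x\in F$,
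a chosen point of $\iota(A_x)$ converges to some $g_x\in G$.

Let $x,y\in F$ and $z=px+\eps qy$. Suppose that $h\in G$ is a limit of
points $\iota(a)$ with $a\in A_y$. This holds for $h=g_y$ and for every
$h$ in the support of the measure with density $\alpha_y$. Passing to the
limit in the inclusion $p\cdot A_x+\eps qa\subseteq Z_z$ gives
\begin{equation}\label{eq:first}
 \beta_z(pg+\eps qh)\ge\alpha_x(g)\quad\text{for almost every }g.
\end{equation}
In the same way,
\begin{equation}\label{eq:second}
 \beta_z(pg_x+\eps qh)\ge\alpha_y(h)/Q\quad\text{for almost every }h.
\end{equation}

For a density $\alpha$ and $u,v>0$, let
\[
 E_{u,v}(\alpha)=\bigl\{\xi\in\R^k:
 \nu\{\zeta:\alpha(\xi,\zeta)>v\}>u\bigr\}.
\]
Let $w_x(u,v)$ and $m_z(u,v)$ be the volumes of $E_{u,v}(\alpha_x)$ and
$E_{u,v}(\beta_z)$, and put $W=\sum_xw_x$. These functions are
nonincreasing in each variable and vanish for $v\ge1$. By Fubini's
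theorem,
\begin{equation}\label{eq:mass}
 \sigma:=\iint W=\lim\frac nL>0,\qquad
 \iint\sum_zm_z=\lim\frac{f(A)}L\le(H+2d-2)\sigma.
\end{equation}
By \eqref{eq:first} with $h=g_y$ and by \eqref{eq:second},
\begin{equation}\label{eq:outside}
 m_z(u,v)\ge\max\{Pw_x(Pu,v),\,Qw_y(u,Qv)\}.
\end{equation}
We claim also that
\begin{equation}\label{eq:inside}
 m_z^{1/k}\ge pw_x^{1/k}+qw_y^{1/k}
 \qquad\text{wherever }w_x,w_y>0.
\end{equation}
Indeed, by \eqref{eq:first}, we have $\beta_z(pg+\eps qh)>v$ for almost
every pair $(g,h)$ with $\alpha_x(g)>v$ and $\alpha_y(h)>v$.
Multiplication by $q$ preserves $\nu$. So
$p\xi+\eps q\xi'\in E_{u,v}(\beta_z)$ for almost every
$(\xi,\xi')\in E_{u,v}(\alpha_x)\times E_{u,v}(\alpha_y)$. Thus
$E_{u,v}(\beta_z)$ contains almost every point at which the convolution of
the indicator functions of $p\cdot E_{u,v}(\alpha_x)$ and
$\eps q\cdot E_{u,v}(\alpha_y)$ is positive. The convolution is positive
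at every sum of density points of these two sets. The Brunn--Minkowski
inequality now gives \eqref{eq:inside}.

Fix $u,v$ with $W(u,v)>0$. Let $B=\{x\in F:w_x(u,v)>0\}$, and let
$b=b(u,v)$ be its dimension. Write $W_1=W(Pu,v)$ and $W_2=W(u,Qv)$. By
\eqref{eq:inside} and Lemma~\ref{lem:weights}, the sum of $m_z$ over
$p\cdot B+\eps q\cdot B$ is at least $(b+1)(P+Q)W$. If $b=0$, it is at
least $H^kW$.

Choose $y_1,\ldots,y_{e-b}\in F$ which, together with $B$, span the affine
hull of $F$. Since $p\ne\pm q$, the $2(e-b)$ sets
$p\cdot B+\eps qy_i$ and $py_i+\eps q\cdot B$ are disjoint from one
another and from $p\cdot B+\eps q\cdot B$. By \eqref{eq:outside} and
monotonicity, they contribute at least $(e-b)(PW_1+QW_2)$. Since
$W_1\le W$, we obtain
\begin{align*}
 \sum_zm_z\ge{}&(P+Q)W+e(PW_1+QW_2)\\
 &+Qb(W-W_2)+(H^k-P-Q)W\mathbf 1_{\{b=0\}}.
\end{align*}
This also holds where $W=0$, if we put $b=0$ there. Both terms on the
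second line are nonnegative. The integral of the first line on the right
is $(P+Q+2e)\sigma$, and
\[
 P+Q+2e\ge H+2(k-1)+2(d-k)=H+2d-2.
\]
By \eqref{eq:mass}, both terms on the second line vanish almost
everywhere.

If $b(u,v)\ge1$ and $W(u,Qv)=W(u,v)$, then each weight has the same value
at the two points, so $b(u,Qv)\ge1$. For almost every $(u,v)$ with
$b(u,v)\ge1$ this can be iterated indefinitely, which is impossible since
$W=0$ for $v\ge1$. Hence $b=0$ almost everywhere. It follows that
$H^k=P+Q$, that is, $k=1$. Moreover, only one $\alpha_x$ has positive
integral, since otherwise $b\ge1$ for all small $u,v$. Thus one fibre
$A_x$ has $n-o(n)$ points. As $k=1$, this fibre lies on a line, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge2$]
Let $n=|A|$ be large. We may assume that $f(A)\le(H+2d-2)n$. Apply
Lemma~\ref{lem:line} with $\eta=1/(2H+4d)$. After a translation, the
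resulting line $\ell\subseteq\Q^d$ satisfies $0\in A\cap\ell$. Let $F$ be
the image of $A$ in $\Q^d/\ell$. For $x\in F$, let $A_x$ be the part of
$A$ over $x$, and let $n_x=|A_x|$. Thus $n_0\ge(1-\eta)n$.

The set $F^*=F\setminus\{0\}$ meets at least $d-1$ lines through the
origin. On each of them, $\eps q$ times a farthest point of $F^*$ lies
outside $p\cdot F^*$. So $p\cdot F^*\cup\eps q\cdot F^*$ has at least
$|F^*|+d-1$ points, and there are at least $n_0$ sums over each. If
$|F^*|\ge d$, then \eqref{eq:old} gives
\[
 f(A)\ge(H+2d-1)n_0-K>(H+2d-2)n,
\]
a contradiction. Hence $F$ consists of $d$ affinely independent points.
The $d^2$ points $px+\eps qy$ with $x,y\in F$ are then distinct, and
\begin{equation}\label{eq:simplex}
 f(A)=\sum_xf(A_x)+\sum_{x\ne y}|p\cdot A_x+\eps q\cdot A_y|.
\end{equation}
We have $f(A_x)\ge Hn_x-K$ and
\begin{equation}\label{eq:trivial}
 |p\cdot A_x+\eps q\cdot A_y|\ge n_x+n_y-1.
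\end{equation}
These lower bounds for the terms of \eqref{eq:simplex} add up to
$(H+2d-2)n-O(1)$. So each of them is within $O(1)$ of equality.

Identify $\ell$ with $\Q$ in such a way that $A_0$ generates $\Z$. By
Lemma~\ref{lem:structure}, $A_0$ contains a long progression with
difference $pq$. It therefore meets at least $q$ classes modulo $q^2$ and
at least $p$ classes modulo $p^2$. Fix $x\in F^*$, and let $B\subseteq\Q$
be a translate of $A_x$ containing $0$. If $qb/p\notin\Z$ for some
$b\in B$, then $|p\cdot A_0+\eps q\cdot B|\ge2n_0$. This is impossible,
since \eqref{eq:trivial} is nearly an equality. Similarly $pb/q\in\Z$ for
every $b\in B$. As $p^2$ and $q^2$ are coprime, $B=pq\cdot B'$ with
$B'\subseteq\Z$. Splitting $A_0$ modulo $q^2$ and modulo $p^2$, we find
that
\begin{align*}
 |p\cdot A_0+\eps q\cdot A_x|&=|A_0+\eps q^2\cdot B'|\ge n_0+q(n_x-1),\\
 |p\cdot A_x+\eps q\cdot A_0|&=|A_0+\eps p^2\cdot B'|\ge n_0+p(n_x-1).
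\end{align*}
We also have $f(A_x)\ge3n_x-2$. Indeed, if $n_x\ge2$, we may rescale
$A_x$ so that its differences generate $\Z$, and then split the first
summand into its two or more classes modulo $q$.

Insert these bounds and \eqref{eq:rank-one} for $A_0$ into
\eqref{eq:simplex}, and use \eqref{eq:trivial} for the other terms. The
result is
\begin{align*}
 f(A)&\ge Hn_0-C^*+2(d-1)n-d(d-1)
       +\sum_{x\in F^*}\bigl((H+1)(n_x-1)+1\bigr)\\
 &=(H+2d-2)n-(d-1)(H+d-1)-C^*+\sum_{x\in F^*}(n_x-1).
\end{align*}
By Lemma~\ref{lem:constant}, this proves \eqref{eq:main}, and equality
forces $n_x=1$ for all $x\in F^*$. It also gives the bound stated in the
introduction for the remaining pairs $p,q$.

Finally, place the set \eqref{eq:example} on the first coordinate axis and
adjoin the other $d-1$ standard basis vectors. By \eqref{eq:simplex}, the
resulting set of $n$ points has
\[
 f(A)=(H+2d-2)(n-d+1)-C+(d-1)^2,
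\]
which is the right-hand side of \eqref{eq:main}.
\end{proof}

\begin{remark}
The inequalities in Theorems~\ref{thm:one} and~\ref{thm:main} extend to
large finite sets $A\subseteq\R^d$ of dimension $d$. The differences of
such a set generate a group isomorphic to $\Z^{d'}$ for some $d'\ge d$.
If $d'<H+2d$, apply the theorem in dimension $d'$. Otherwise $A$ has at
least $d'+1$ parts modulo $q$ in that group, and so
$f(A)\ge(d'+1)|A|$, which is stronger.
\end{remark}

\end{document}
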